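\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Irr}{\operatorname{Irr}}
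\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\title{Punctured surfaces with commutative mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For certain line fields, the wrapped Fukaya category of a punctured surface is known to be equivalent to the derived category of a nodal stacky curve. We determine all surfaces and line fields for which it is equivalent to the derived category of a proper Deligne--Mumford stack. Besides conditions on the signs and parities of winding numbers, and one condition in genus one, there is a single obstruction. It involves the Arf invariant of the line field, and its source is a Jacobi symbol attached to each stacky node. We also show that every such stack is a cycle of stacky projective lines, and that in genus at least two it is never a scheme.
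\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with boundary circles $\partial_1,\ldots,\partial_b$, where $b\ge 1$. A line field $\eta$ on $\Sigma$ determines a $\Z$-graded category
$$\WW(\Sigma,\eta):\ \text{the split-closed derived wrapped Fukaya category of }\Sigma.$$
To a Deligne--Mumford stack $X$ of finite type one attaches
$$D^b(X):\ \text{the bounded derived category of coherent sheaves on }X.$$
We call a nonempty stack $X$ a \emph{mirror} of $(\Sigma,\eta)$ if there is an exact $\C$-linear equivalence $D^b(X)\simeq\WW(\Sigma,\eta)$.

Landau--Ginzburg models provide B-sides for all punctured surfaces (see \cite{AAEKO}, \cite{PS}), but mirrors in the above sense are harder to find. A $b$-punctured torus with a constant line field is mirror to the N\'eron $b$-gon (\cite{LPer}, \cite{LP1}). Lekili and Polishchuk \cite{LP2} reached every positive genus by allowing cycles of orbifold lines with non-balanced nodes. Their work builds on \cite{STZ} and on the Auslander orders of Burban and Drozd \cite{BD}. Habermann \cite{Hab} extended it to curves with nontrivial generic stabilizers. In \cite{LP3}, invariants of line fields were used to find derived equivalences between stacky curves.

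All these results start from a curve and produce a line field. As far as we know, the converse problem has remained open: given $(\Sigma,\eta)$, decide whether it has a mirror. We solve this problem for proper stacks, with no assumptions on their dimension, singularities or stabilizers.

Write $w(\gamma)$ for the winding number of a closed curve $\gamma$ with respect to $\eta$. It is counted in half-turns, so the boundary of a disk has $w=2$. Define $h_j\in\frac12\Z$ by
$$w(\partial_j)=-2h_j.$$
If $\eta$ is orientable, i.e., is spanned by a vector field, then the $h_j$ are integers. If in addition they are all odd, then $\eta$ has an Arf invariant $\Arf(\eta)\in\Z/2$ (see Section \ref{line-sec}). Our main result is the following.

\medskip

\noindent
{\bf Theorem A.} {\it The pair $(\Sigma,\eta)$ has a mirror which is a proper Deligne--Mumford stack if and only if the following conditions hold.

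\noindent
(i) The line field $\eta$ is orientable, and $h_j\ge 1$ for all $j$. (This forces $g\ge1$.)

\noindent
(ii) If $g=1$, then every non-separating simple closed curve has winding number zero.

\noindent
(iii) If $g\ge 2$, the numbers $h_1,\ldots,h_b$ are pairwise coprime, and each of them has the form $m^2$ or $3m^2$ with $m$ odd, then $\Arf(\eta)=1$.}

\medskip

For instance, a surface of genus $g\ge 2$ with one boundary circle carries two orientable line fields up to homotopy and diffeomorphism. The one with $\Arf=1$ always has a proper mirror. The other has one unless $2g-1$ is a square or three times a square, that is, unless $g=2,5,13,14,25,38,\ldots$

To prove that the conditions are necessary we first describe all possible mirrors. By a \emph{necklace} we mean a proper nodal Deligne--Mumford curve with the following properties.
\begin{itemize}
\item Its coarse space is a cycle of $n\ge1$ projective lines.
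\item Near the $i$th node it is the quotient of $xy=0$ by a finite group $\Gamma_i$, which acts on $x$ and $y$ by characters $\alpha_i$ and $\beta_i$.
\item At all other points the stabilizer acts trivially on the local ring.
\end{itemize}
The groups $\Gamma_i$ need not be abelian and need not act faithfully. We orient the cycle so that $x$ is the coordinate on the incoming branch.

\medskip

\noindent
{\bf Theorem B.} {\it Let $X$ be a proper Deligne--Mumford stack which is a mirror of $(\Sigma,\eta)$. Then $X$ is a necklace, and $h_1,\ldots,h_b$ are the lengths of the orbits of $\rho\mapsto\rho\otimes\alpha_i\beta_i$ on the sets $\Irr(\Gamma_i)$, $i=1,\ldots,n$. In particular, if $X$ is a scheme or an algebraic space, then $g=1$ and $X$ is the N\'eron $b$-gon.}

\medskip

Condition (iii) comes from two computations. A node of odd order $r$ with weights $(k,1)$, where $k(k+1)$ is prime to $r$, contributes the Jacobi symbol $\jac{-2k}{r}$ to $(-1)^{\Arf(\eta)}$. When $r=m^2$ or $3m^2$, this symbol equals $1$ for every admissible $k$. On the other hand, a component with generic stabilizer $\mu_p$ can be reglued so as to change the Arf invariant. Such a component is available as soon as two of the $h_j$ are divisible by $p$. Generic stabilizers cannot be avoided in Theorem A (see Example \ref{gerbe-ex}).

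If no $h_j$ is zero, then every separated mirror is proper (see Remark \ref{proper-rmk}). We do not treat non-proper mirrors of surfaces with some $h_j=0$, nor surfaces with stops.

In Section \ref{A-sec} we describe morphisms of large degree in $\WW(\Sigma,\eta)$. In Section \ref{B-sec} we use this description to prove Theorem B and the necessity of (i) and (ii). Section \ref{mirror-sec} constructs necklaces with cyclic stabilizers together with their surfaces, and Section \ref{Arf-sec} computes their Arf invariants. The proof of Theorem A is completed in Section \ref{proof-sec}.

The ground field is $\C$ throughout. We write $\End^*(A)=\bigoplus_i\Hom(A,A[i])$.

\section{Wrapped Fukaya categories of surfaces}\label{A-sec}

\subsection{Line fields}\label{line-sec}

The Poincar\'e--Hopf formula reads
\begin{equation}\label{PH-eq}
\sum_{j=1}^b (h_j-1)=2g-2 .
\end{equation}
The line field $\eta$ is orientable if and only if all winding numbers are even. In that case there is a quadratic form $q$ on $H_1(\Sigma;\Ft)$ refining the intersection form, such that
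\begin{equation}\label{q-eq}
q(\gamma)=w(\gamma)/2+N \pmod 2
\end{equation}
for every oriented embedded curve $\gamma$ with $N$ components (see \cite{Joh}). If all $h_j$ are odd, then $q$ descends to the closed surface. Its Arf invariant is then given by
$$(-1)^{\Arf(\eta)}=\sgn G(\eta),\qquad G(\eta)=\sum_{z\in H_1(\Sigma;\Ft)}(-1)^{q(z)}.$$

We will use the following part of the classification of line fields (\cite{Kaw}, \cite[Sec.\ 1.2]{LP3}).

\begin{thm}\label{class-thm}
Consider two surfaces with orientable line fields and the same numbers $h_1,\ldots,h_b$. They are related by an orientation-preserving diffeomorphism and a homotopy of line fields in each of the following cases:
\begin{itemize}
\item $g\ge2$ and some $h_j$ is even;
\item $g\ge 2$, all $h_j$ are odd, and the Arf invariants agree;
\item $g=1$, all $h_j=1$, and both line fields satisfy condition (ii) of Theorem A.
\end{itemize}
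\end{thm}

Such a diffeomorphism induces an equivalence of wrapped Fukaya categories \cite{HKK}.

\subsection{Arcs and closed curves}

Set $\WW=\WW(\Sigma,\eta)$. This category is zero for a disk, so assume that $\Sigma$ is not a disk. We recall some standard facts.

\smallskip
\noindent
(F1) An essential embedded arc $A$ defines an indecomposable object of $\WW$. The algebra $\End^*(A)$ has a basis consisting of the identity and the boundary paths between the endpoints of $A$. A path going once around $\partial_j$ has degree $2h_j$. If $A$ and a boundary path $c$ form a simple closed curve $\gamma$, then $\deg c\equiv w(\gamma)+1 \pmod 2$. A system of disjoint arcs cutting $\Sigma$ into disks generates $\WW$, and boundary paths give nonzero morphisms between these arcs (see \cite[Sec.\ 3]{HKK}). In particular, $\WW$ is not a product of two nonzero categories.

\smallskip
\noindent
(F2) Let $\wt\WW$ be the partially wrapped category with one stop on each boundary circle. It is smooth and proper. The small arcs $S_1,\ldots,S_b$ around the stops are mutually orthogonal, and $\End^*(S_j)=\C\oplus\C[-2h_j-1]$. The category $\WW$ is the split closure of $\wt\WW/\lan S_1,\ldots,S_b\ran$ (see \cite[Sec.\ 3.5]{HKK}).

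\smallskip
\noindent
(F3) The left and right orthogonals of $\lan S_1,\ldots,S_b\ran$ in $\wt\WW$ coincide. They consist of direct sums of graded closed curves with local systems (\cite[Thm.\ 4.3]{HKK}, \cite[Prop.\ 4.2.1]{LP2}). We denote this subcategory by $\FF$. Passing to $\WW$ does not change morphisms to or from objects of $\FF$.

\smallskip
\noindent
(F4) The Serre functor of $\wt\WW$ sends $S_j$ to $S_j[2h_j+1]$, and sends an indecomposable object $A\in\FF$ to $A[1]$ (see \cite{OPS}, \cite{CES}).

\smallskip
\noindent
(F5) Call $A$ \emph{spherical} if $\End^*(A)=\C\oplus\C[-1]$. The spherical objects of $\FF$ are the graded simple closed curves with rank one local systems. A closed curve can be graded if and only if its winding number is zero. For two such objects, $\dim\Hom^*$ is congruent modulo $2$ to the intersection number (see \cite{OPS}, \cite{Opp}).

\subsection{Morphisms of large degree}

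In this subsection we assume that all $h_j$ are positive. Let $\C[u_j^{\pm1}]$ be the graded algebra with $\deg u_j=2h_j$ and zero differential.

\begin{lem}\label{large-lem}
There is an exact functor
$$\Phi=(\Phi_1,\ldots,\Phi_b):\WW\to\prod_{j=1}^b\Perf\C[u_j^{\pm1}]$$
with the following properties.

\noindent
(i) For any $A,B\in\WW$, the map $\Hom^i(A,B)\to\Hom^i(\Phi A,\Phi B)$ is bijective for $i\gg0$.

\noindent
(ii) Each $\Phi_j$ is nonzero, and it annihilates every embedded arc with no endpoint on $\partial_j$.

\noindent
(iii) If $\End^*(A)$ is finite-dimensional, then $A\in\FF$.
\end{lem}

\begin{proof}
Put $S=\bigoplus S_j$ and $E=\RHom(S,S)$. Then $E$ is quasi-isomorphic to the product of the algebras $E_j=\C[\epsilon]/(\epsilon^2)$ with $\deg\epsilon=2h_j+1\ge2$, since there is no room for higher products. The functor $P=\RHom(S,-)$ sends $\wt\WW$ to the category $D_{fd}(E)$ of DG-modules with finite-dimensional cohomology. It identifies the thick subcategory generated by $S$ with $\Perf E$.

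Koszul duality identifies $D_{fd}(E_j)$ with $\Perf\C[\theta]$, where $\deg\theta=-2h_j$, and identifies $\Perf E_j$ with the torsion modules. The quotient is $\Perf\C[u_j^{\pm1}]$ with $u_j=\theta^{-1}$. It is idempotent complete, so $P$ induces a functor $\Phi$ on $\WW$.

(i) We may assume that $A,B\in\wt\WW$. By the description of morphisms in a DG-quotient \cite{Dri}, the functor $P$ gives a map between the exact triangles
\begin{align*}
&PB\otimes^{L}_E\RHom(A,S)\to\RHom_{\wt\WW}(A,B)\to\RHom_\WW(A,B),\\
&PB\otimes^{L}_E\RHom_E(PA,E)\to\RHom_E(PA,PB)\to\RHom(\Phi A,\Phi B).
\end{align*}
By (F4), the composition pairing $\Hom^*(A,S_j)\otimes\Hom^*(S_j,A)\to\C\epsilon$ is perfect. Hence $\RHom(A,S)\to\RHom_E(PA,E)$ is a quasi-isomorphism, and the first terms agree. Both middle terms have no cohomology in large degrees: the first because $\wt\WW$ is proper, the second because $\deg\theta<0$. So the third terms agree in large degrees.

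(ii) An embedded arc with no endpoint on $\partial_j$ is orthogonal to $S_j$. If $b\ge2$, take an arc $A$ joining $\partial_j$ to another boundary circle. Then $\Hom^*(S_j,A)$ is one-dimensional, so it is not perfect over $E_j$. If $b=1$, then $\Phi\ne0$ by (i) and (F1).

(iii) By (i), we have $\Phi A=0$. The object $A\oplus A[1]$ is the image of some $\wt A\in\wt\WW$, and $P\wt A$ is perfect. The cone of $P\wt A\otimes^L_E S\to\wt A$ is right orthogonal to $S$, so it lies in $\FF$. Its image in $\WW$ is $A\oplus A[1]$. Since $\FF$ is idempotent complete, $A\in\FF$.
\end{proof}

By a \emph{periodic algebra} we mean a finite product of graded matrix algebras over rings $\C[u^{\pm1}]$ with $\deg u>0$. The numbers $\deg u$, one for each factor, are its \emph{periods}. By Lemma \ref{large-lem}, the algebra $\End^*(A)$ agrees in large degrees with the periodic algebra $\End^*(\Phi A)$. The periods of the latter are the numbers $2h_j$ with $\Phi_jA\neq0$.

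\begin{lem}\label{periodic-lem}
Let $\Lambda$ be a graded algebra which agrees in large degrees with a periodic algebra $\Lambda'$.

\noindent
(i) The dimensions of the components $\Lambda^i$ are bounded as $i\to\infty$, and every nilpotent graded ideal of $\Lambda$ vanishes in large degrees.

\noindent
(ii) The multiset of periods of $\Lambda'$ is determined by $\Lambda$.
\end{lem}

\begin{proof}
(i) Boundedness is clear. Let $a\ne0$ be homogeneous of large degree. There is a homogeneous $a'\in\Lambda'$ such that $aa'$ is a nonzero idempotent. Multiplying $a'$ by a central unit of large degree, we get $a''\in\Lambda$ such that $aa''$ is not nilpotent.

(ii) An element of $\Lambda'$ commuting with all elements of large degree is central. Thus $\Lambda$ determines the dimension of the center of $\Lambda'$ in each large degree $i$. This dimension is the number of periods dividing $i$, and these numbers determine the multiset.
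\end{proof}

\section{Stacks which are mirror to surfaces}\label{B-sec}

Throughout this section, $X$ is a proper Deligne--Mumford stack and a mirror of $(\Sigma,\eta)$. We identify $D^b(X)$ with $\WW$.

\subsection{The shape of a mirror}

\begin{prop}\label{necklace-prop}
All $h_j$ are positive, and $X$ is a necklace.
\end{prop}

\begin{proof}
In $D^b(X)$ the spaces $\Hom^i(A,A)$ are finite-dimensional and vanish for $i\ll0$. Applying (F1) to an arc ending on $\partial_j$, we get $h_j>0$. Also, $X$ is connected because $\WW$ is not a product.

Thus $\OO_X$ is indecomposable, and it lies in $\FF$ by Lemma \ref{large-lem}(iii). By (F3) and (F4), there are isomorphisms
$$\Hom(B,\OO_X[1])\simeq\Hom(\OO_X,B)^*,$$
natural in $B\in D^b(X)$. By Serre duality \cite{Nir}, the dualizing complex of $X$ represents the same functor. Hence $X$ is Gorenstein of pure dimension one, and $\omega_X\simeq\OO_X$.

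Next we determine the singularities. Write the completion of $X$ at a point as $[\operatorname{Spec}R/\Gamma]$. Let $A$ be the skyscraper sheaf at this point given by the regular representation of $\Gamma$. Then
$$\End^*(A)\simeq\Ext^*_R(\C,\C)\rtimes\Gamma.$$
By Lemma \ref{periodic-lem}(i), the Betti numbers of the residue field of $R$ are bounded. So $R$ is regular or a hypersurface (see \cite[Sec.\ 8.1]{Avr}).

Suppose that $R=\C[[x,y]]/(f)$ is singular, and let $f_2$ be the quadratic part of $f$. Then $\Ext_R^*(\C,\C)$ is the Clifford algebra over $\C[\chi]$, with $\deg\chi=2$, generated by the tangent vectors $v$ subject to $v^2=f_2(v)\chi$ (see \cite{Sjo}). If $f_2$ is degenerate, its radical generates a nilpotent $\Gamma$-invariant ideal which is nonzero in arbitrarily large degrees. This contradicts Lemma \ref{periodic-lem}(i). Hence $X$ is nodal. It has at least one node because $\Phi\neq0$.

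Since $\omega_X$ is trivial, every stabilizer acts trivially on the fiber of $\omega_X$. At a smooth point this means that it acts trivially on the local ring. At a node the fiber is spanned by $dx/x=-dy/y$. So the stabilizer preserves both branches, and we can choose $x$ and $y$ to be eigenvectors.

Finally, consider a component of the normalization. A generator of $\omega_X$ descends to a $1$-form on the coarse curve of this component. The form has no zeros, and has simple poles exactly at the points over the nodes. There is at least one such point. So the coarse curve is $\mathbb P^1$ and there are exactly two such points. Hence the coarse space of $X$ is a cycle.
\end{proof}

The groups $\ker\beta_i$ and $\ker\alpha_{i+1}$ are both isomorphic to the generic stabilizer of the component joining the nodes $i$ and $i+1$. Therefore
\begin{equation}\label{ord-eq}
\prod_{i=1}^n\ord\alpha_i=\prod_{i=1}^n\ord\beta_i .
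\end{equation}

\subsection{Winding numbers}

Let $R=\C[[x,y]]/(xy)$. The $\Gamma_i$-equivariant singularity category of $R$ is semisimple. Its simple objects are $(R/x)\otimes\rho$ and $(R/y)\otimes\rho$, where $\rho\in\Irr(\Gamma_i)$. The syzygy functor $[-1]$ acts on them by
$$(R/x)\otimes\rho\mapsto(R/y)\otimes\rho\alpha_i,\qquad (R/y)\otimes\rho\mapsto(R/x)\otimes\rho\beta_i.$$
Thus this category has one block for each orbit $o$ of $\alpha_i\beta_i$ on $\Irr(\Gamma_i)$. The shift permutes the simple objects of this block in a cycle of length $2|o|$.

For $A\in D^b(X)$, the algebra $\End^*(A)$ agrees in large degrees with the product of the graded endomorphism algebras of the images of $A$ in these singularity categories (see \cite{Buc}). This product is a periodic algebra. It has one period $2|o|$ for each block in which $A$ is nonzero.

\medskip
\noindent
{\it Proof of Theorem B}. By Proposition \ref{necklace-prop}, $X$ is a necklace. Let $A$ be a generator of $\WW$. Then $\Phi_jA\neq0$ for all $j$, and $A$ is nonzero in every block. By Lemma \ref{periodic-lem}(ii), the multisets $\{2h_j\}$ and $\{2|o|\}$ coincide.

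If $X$ is an algebraic space, then all $\Gamma_i$ are trivial. So $n=b$ and all $h_j=1$, and $g=1$ by \eqref{PH-eq}. \qed

\begin{prop}\label{nec-prop}
Conditions (i) and (ii) of Theorem A hold for $(\Sigma,\eta)$.
\end{prop}

\begin{proof}
By Theorem B, the $h_j$ are positive integers. Suppose that $\eta$ is not orientable. Since the boundary winding numbers are even, some non-separating simple closed curve has odd winding number. Isotope it to the union of an arc $A$ and a path in $\partial_1$. By (F1), the algebra $\End^*(A)$ is infinite-dimensional and concentrated in even degrees. By Lemma \ref{large-lem}, in large degrees it agrees with a periodic algebra having one factor. Hence, as an object of $D^b(X)$, $A$ is nonzero in exactly one block.

Write the image of $A$ in the singularity category at the $i$th node as
$$(R/y)\otimes U_i\ \oplus\ (R/x)\otimes V_i.$$
Objects of the two types in the same block have morphisms of arbitrarily large odd degree between them. So exactly one of the $2n$ representations $U_i,V_i$ is nonzero. On the other hand, $\dim U_i-\dim V_i$ is the rank of $A$ on the incoming branch minus its rank on the outgoing branch. Indeed, this difference of ranks is additive and vanishes on perfect complexes. Summing around the cycle gives $\sum_i(\dim U_i-\dim V_i)=0$, a contradiction. This proves (i).

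If $g=1$, then all $h_j=1$ by \eqref{PH-eq}, so $\eta$ extends to the closed torus. The winding number of a non-separating simple closed curve is then a linear function of its class in the homology of the torus. Let $\OO_p$ be the skyscraper sheaf at a smooth point, with trivial action of the stabilizer. The objects $\OO_X$ and $\OO_p$ are spherical, and $\Hom^*(\OO_X,\OO_p)=\C$. By Lemma \ref{large-lem}(iii) and (F5), they are simple closed curves with winding number zero and odd intersection number. So the linear function vanishes, which proves (ii).
\end{proof}

\begin{rmk}\label{proper-rmk}
If no $h_j$ is zero, then all the spaces $\Hom^i$ in $\WW$ are finite-dimensional by (F1). A separated stack of finite type which is not proper contains a closed substack whose coarse space is an affine curve. The structure sheaf of this substack has infinite-dimensional endomorphisms. So in this case every separated mirror is proper.
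\end{rmk}

\section{Necklaces with cyclic stabilizers}\label{mirror-sec}

\subsection{The curve and the surface}\label{constr-sec}

In this section characters are written additively. We start with the following data, indexed by $i\in\Z/n$: a finite cyclic group $M_i$, elements $\alpha_i,\beta_i\in M_i$, and an isomorphism
$$\varphi_i:M_i/\lan\beta_i\ran\to M_{i+1}/\lan\alpha_{i+1}\ran.$$
We refer to $(M_i;\alpha_i,\beta_i)$ as the $i$th node, and denote by $\Gamma_i$ the dual group of $M_i$.

Fix $i$, and let $m$ be the order of $M_i/\lan\beta_i\ran$. Choose $t_1\in M_i$ generating this quotient, and $t_2\in M_{i+1}$ lifting its image under $\varphi_i$. Write $mt_1=a\beta_i$ and $mt_2=a'\alpha_{i+1}$. Let $L$ be the abelian group with generators $s,s',t$ and relations
$$\ord(\beta_i)\,s=\ord(\alpha_{i+1})\,s',\qquad mt=as+a's'.$$
Then $L/\lan s'\ran\simeq M_i$ with $s\mapsto\beta_i$, and $L/\lan s\ran\simeq M_{i+1}$ with $s'\mapsto\alpha_{i+1}$. Set
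$$X_i=[(\mathbb A^2\setminus0)/\Hom(L,\mathbb G_m)],$$
where the two coordinates have weights $s$ and $s'$. This curve has two special points, $B\Gamma_i$ and $B\Gamma_{i+1}$. Gluing the curves $X_i$ in a cycle along these points gives a necklace $X$.

Splitting graded modules according to cosets of $\lan s,s'\ran\subset L$, we see that the category of coherent sheaves on $X_i$ is a product of $m$ factors. Each factor is the category of coherent sheaves on the weighted projective line with weights $\ord(\beta_i)$ and $\ord(\alpha_{i+1})$, in the sense of \cite{GL}.

We build a surface $\Sigma_X$ as follows. For each $i$ and each coset $c\in M_i/\lan\beta_i\ran$, take an annulus $S^1\times[0,1]$. Mark points on its two boundary circles:
\begin{itemize}
\item on the bottom circle, the elements of $c$, with labels increasing by $\beta_i$ from left to right;
\item on the top circle, the elements of $\varphi_i(c)$, with labels increasing by $\alpha_{i+1}$ from right to left.
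\end{itemize}
Every $\chi\in M_i$ now labels one point on a top circle and one point on a bottom circle. Join these two points by a vertical strip. Let $\eta_X$ be the vertical line field on all annuli and strips.

The line field $\eta_X$ is orientable. The cores of the annuli have winding number zero, and so do all closed curves which move strictly upwards.

Follow the boundary of $\Sigma_X$, starting from the strip $\chi\in M_i$. It runs left to the strip $\chi+\alpha_i$, then up, then right to the strip $\chi+\alpha_i+\beta_i$, then down. In doing so it makes one clockwise turn. Hence the boundary circles at the $i$th node correspond to the cosets of $\lan\alpha_i+\beta_i\ran$, and each of them has
\begin{equation}\label{h-eq}
h=\ord(\alpha_i+\beta_i).
\end{equation}
If for every $i$ one of $\alpha_i,\beta_i$ generates $M_i$, then $\Sigma_X$ is connected. This holds in all the cases used below.

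\subsection{The equivalence}

For trivial generic stabilizers the next statement is contained in \cite[Thm.\ B]{LP2}; for generic stabilizers see \cite{Hab}. Since we need the precise line field, we give an argument by gluing, following the method of Gammage and Shende \cite{GS}.

\begin{prop}\label{HMS-prop}
There is an equivalence $D^b(X)\simeq\WW(\Sigma_X,\eta_X)$.
\end{prop}

\begin{proof}
Let $Z=\bigsqcup B\Gamma_i$. The category $D^b(X)$ is the homotopy pushout, in split-closed DG-categories, of the push-forward functors
\begin{equation}\label{pushout-eq}
D^b\Bigl(\bigsqcup X_i\Bigr)\longleftarrow D^b(Z)\times D^b(Z)\longrightarrow D^b(Z).
\end{equation}
Indeed, the corresponding statement for ind-coherent sheaves is \'etale local on $X$. Locally it concerns two schemes glued along a closed subscheme, where it is \cite[Ch.\ 8, Thm.\ A.1.2]{GR}. One then passes to compact objects.

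The category $D^b(Z)$ is a product of copies of $\Perf\C$ indexed by the strips. Each factor of $D^b(X_i)$ is the partially wrapped Fukaya category of the corresponding annulus, with stops at the marked points (\cite{STZ}, \cite[Sec.\ 2.1]{LP2}). Under this equivalence, line bundles correspond to arcs crossing the annulus. Multiplication by a coordinate moves one end of such an arc past one stop, in the direction of the boundary orientation. Its cone is a skyscraper sheaf at a special point, and corresponds to the small arc around that stop. So the stops are labeled by characters in the way prescribed above.

Give the core of each annulus and all the small arcs, viewed as horizontal curves, the same grading. Grade the crossing arcs so that their morphisms to the core have degree $0$. Then their morphisms to the small arcs also have degree $0$, on both boundary circles. Hence the small arcs correspond to skyscraper sheaves, with no shift.

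Thus \eqref{pushout-eq} is the diagram which identifies the two small arcs at the ends of each strip, with gradings matched along the vertical line field. Its pushout is $\WW(\Sigma_X,\eta_X)$ by the cosheaf property \cite[Sec.\ 3.6]{HKK}.
\end{proof}

\section{Arf invariants}\label{Arf-sec}

\subsection{Trivial generic stabilizers}

For a permutation $\sigma$ of $\{0,\ldots,r-1\}$ and a subset $T$, let $\operatorname{inv}_\sigma(T)$ be the number of inversions of $\sigma$ within $T$. Set
$$Z(\sigma)=\sum_{|T|\text{ odd}}(-1)^{\operatorname{inv}_\sigma(T)}.$$

\begin{lem}\label{Jacobi-lem}
Let $r$ be odd, let $u(u-1)$ be prime to $r$, and let $\sigma(x)=ux \bmod r$. Then the sign of $Z(\sigma)$ is the Jacobi symbol $\jac{2u}{r}$.
\end{lem}

\begin{proof}
Let $v_0,\ldots,v_{r-1}$ be an orthonormal basis of $\R^r$. In the exterior algebra put
$$v=\sum_x v_x,\qquad \omega=\sum_{x<y}v_x\wedge v_y,\qquad \Omega=v\wedge\exp(\omega).$$
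A skew matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$. It follows that $\Omega$ is the sum of all increasing monomials of odd length. Hence $Z(\sigma)=\lan\Omega,\sigma\Omega\ran$.

Define an odd function $f$ on $\Z/r$ by $f(0)=0$ and $f(t)=1-2t/r$ for $0<t<r$. Since
$$\sum_{x<y}(y-x)\,v_x\wedge v_y=v\wedge\sum_y y\,v_y,$$
we can replace $\omega$ by $\omega'=\sum_{x<y}f(y-x)\,v_x\wedge v_y$ without changing $\Omega$.

Let $v/\sqrt r$, $c_m$, $s_m$, for $1\le m\le(r-1)/2$, be the real orthonormal Fourier basis. Using the identity $\sum_t f(t)\sin(2\pi mt/r)=\cot(\pi m/r)$, we get
$$\omega'=\sum_m\cot(\pi m/r)\,c_m\wedge s_m,\qquad \sigma\omega'=\sum_m\cot(\pi mu/r)\,c_m\wedge s_m.$$
Therefore
$$Z(\sigma)=r\prod_m\Bigl(1+\cot\frac{\pi m}{r}\cot\frac{\pi mu}{r}\Bigr)
=r\prod_m\frac{\cos(\pi m(u-1)/r)}{\sin(\pi m/r)\sin(\pi mu/r)}.$$

Choose the representative $u$ odd and positive. Then $(u-1)/2$ is an integer prime to $r$, so the product of the cosines equals $\prod_m\cos(2\pi m/r)$. By Gauss's lemma for Jacobi symbols, its sign is $\jac2r$. The product of the sines has sign $(-1)^{\sum_m\lfloor mu/r\rfloor}$. By Eisenstein's form of the same lemma, this equals $\jac ur$.
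\end{proof}

\begin{prop}\label{Arf-prop}
Let $X$ have nodes $(\Z/r_i;k_i,1)$ with $k_i$ prime to $r_i$. Assume that for each $i$ either $k_i=-1$ (the node is \emph{balanced}), or $r_i$ is odd and $k_i+1$ is prime to $r_i$. Then
$$(-1)^{\Arf(\eta_X)}=-\prod_{i}\jac{-2k_i}{r_i},$$
where the product is over the nodes which are not balanced. Furthermore, $H_1(\Sigma_X;\Ft)$ is spanned by simple closed curves of winding number zero.
\end{prop}

\begin{proof}
There is one annulus between each two consecutive nodes. Let $c_1,\ldots,c_n$ be the cores. Cut each annulus into a rectangle along a seam passing just to the left of the points labeled $0$. The $x$th strip at the $i$th node, counted from the left on the lower annulus, arrives at position $\sigma_i(x)=-k_ix$ on the upper one.

Let $e$ be the upward closed curve which avoids the seams and uses the strip $0$ at every node. For $x\ne0$, let $e_{i,x}$ be the similar curve which uses the strip $x$ at the $i$th node instead. The curves $c_i$, $e$, $e_{i,x}$ are simple, have winding number zero, and form a basis of $H_1(\Sigma_X;\Ft)$. In particular, $q=1$ on each of them.

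Each of the upward curves meets each core once. The intersection number of two upward curves is, modulo $2$, the number of nodes at which their strips form an inversion. The strip $0$ takes part in no inversion. Put $f_{i,x}=e_{i,x}+e$, and let $V_i$ be the span of the $f_{i,x}$ with fixed $i$. We get an orthogonal decomposition
$$H_1(\Sigma_X;\Ft)=\lan c_1,\ldots,c_n,e\ran\oplus V_1\oplus\cdots\oplus V_n,\qquad
q\Bigl(\sum_{x\in T}f_{i,x}\Bigr)=\operatorname{inv}_{\sigma_i}(T).$$

The first summand contributes the factor $-2^n$ to $G(\eta_X)$. Adding $0$ when necessary identifies subsets of $\{1,\ldots,r_i-1\}$ with odd subsets of $\{0,\ldots,r_i-1\}$, so $V_i$ contributes $Z(\sigma_i)$. For a balanced node $\sigma_i$ is the identity, and $Z(\sigma_i)>0$. For the other nodes apply Lemma \ref{Jacobi-lem} with $u=-k_i$.
\end{proof}

\subsection{Regluing a generic stabilizer}

\begin{prop}\label{reglue-prop}
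Let $p$ be an odd prime and $n\ge2$. Consider data as in Section \ref{constr-sec} in which $\beta_1$ and $\alpha_2$ generate subgroups of index $p$, all other $\alpha_i$ and $\beta_i$ are generators, and all the numbers $\ord(\alpha_i+\beta_i)$ are odd. Then multiplying $\varphi_1$ by a primitive root modulo $p$ changes $\Arf(\eta_X)$.
\end{prop}

\begin{proof}
Let $c_1,\ldots,c_p$ be the cores of the annuli between the first two nodes. Cutting along them gives a connected surface $\Sigma^\circ$, which does not depend on $\varphi_1$. It has $p$ lower and $p$ upper new boundary circles, which we call cuffs. The map $\varphi_1$ prescribes how the cuffs are matched. A primitive root permutes $\Z/p$ by a cycle of length $p-1$, so it changes the matching by an odd permutation.

The classes $c_a$ are independent and mutually orthogonal, and $q(c_a)=1$. Summing over their span, we get
$$G(\eta_X)=2^p\sum_z(-1)^{q(z)},$$
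where $z$ runs over the classes with $z\cdot c_a=1$ for all $a$, taken modulo the span of the $c_a$. Such $z$ correspond bijectively to the classes in $H_1(\Sigma^\circ,\text{cuffs};\Ft)$ whose boundary is nonzero on every cuff. The latter set does not depend on the matching.

Represent such a relative class by $p$ oriented arcs joining the cuffs of one kind to those of the other, together with some oriented closed curves. Resolve all crossings compatibly with the orientations. We obtain an embedded oriented $1$-manifold, and we may assume that it meets each cuff once, pointing vertically upwards.

For every matching, this $1$-manifold closes up to a representative of $z$. Its total winding number does not depend on the matching. Its number of components changes parity when the matching is changed by an odd permutation. By \eqref{q-eq}, every term of $G(\eta_X)$ changes sign.
\end{proof}

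\section{Classification}\label{proof-sec}

\subsection{Proof of Theorem A: existence}

Assume conditions (i)--(iii). By Proposition \ref{HMS-prop} and Theorem \ref{class-thm}, it is enough to find data for which $(\Sigma_X,\eta_X)$ has the same invariants as $(\Sigma,\eta)$. We use one node with $M_j=\Z/h_j$ for each boundary circle, and we make $\alpha_j+\beta_j$ a generator. By \eqref{h-eq} and \eqref{PH-eq}, the numbers $h_j$ and the genus are then correct. For odd $h_j$ our default choice is the node $(\Z/h_j;1,1)$.

If $g=1$, the default choice gives the N\'eron $b$-gon and a constant line field, as required. From now on let $g\ge2$.

\smallskip
\noindent
{\it Case 1: some $h_j$ is even.} By \eqref{PH-eq}, the number of even $h_j$ is even. Group them in pairs. For a pair $(h,h')$ use the consecutive nodes
$$(\Z/h;1,-2),\qquad(\Z/h';-2,1).$$
The component between them has generic stabilizer $\mu_2$. Use the default nodes for the odd $h_j$. There is no further invariant to match.

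\smallskip
\noindent
{\it Case 2: all $h_j$ are odd, and some $h_j$ is not of the form $m^2$ or $3m^2$.} Then some prime $p\ge5$ has odd exponent in $h_j$. There is a quadratic non-residue modulo $p$ different from $-1$. Choose $k$ congruent to it modulo $p$, and congruent to $1$ modulo the other primes dividing $h_j$. Then $k(k+1)$ is prime to $h_j$, and $\jac{k}{h_j}=-1$. By Proposition \ref{Arf-prop}, replacing the default node by $(\Z/h_j;k,1)$ changes the Arf invariant. So both values occur.

\smallskip
\noindent
{\it Case 3: all $h_j$ are odd, and two of them, say $h_1$ and $h_2$, are divisible by a prime $p$.} For $j=1,2$, choose $d_j$ congruent to $p$ modulo $p^2$, and congruent to $1$ modulo the other primes dividing $h_j$. Then $\gcd(d_j,h_j)=p$, and $d_j+1$ is prime to $h_j$. Use the nodes
$$(\Z/h_1;1,d_1),\qquad(\Z/h_2;d_2,1),$$
followed by default nodes. By Proposition \ref{reglue-prop}, both values of the Arf invariant occur.

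\smallskip
In the remaining case the hypothesis of (iii) holds, so $\Arf(\eta)=1$. Observe that
\begin{equation}\label{one-eq}
\jac{-2k}{r}=1\quad\text{if $r=m^2$ or $3m^2$ with $m$ odd, and $k(k+1)$ is prime to $r$.}
\end{equation}
This is clear for $r=m^2$. For $r=3m^2$ we must have $k\equiv1\pmod 3$, and the symbol equals $\jac{-2}{3}=1$. Hence the default nodes give $\Arf(\eta_X)=1$ by Proposition \ref{Arf-prop}. \qed

\subsection{Proof of Theorem A: necessity}

Conditions (i) and (ii) were proved in Proposition \ref{nec-prop}. Assume the hypothesis of (iii), and let $X$ be a proper mirror. By Theorem B, it is a necklace. We return to multiplicative notation for characters.

First we show that $X$ has trivial generic stabilizers. Let $\ell_i$ be the order of $\alpha_i\beta_i$. The orbit in $\Irr(\Gamma_i)$ of any one-dimensional representation has length $\ell_i$. By Theorem B, the numbers $\ell_i$ are therefore pairwise coprime. For the same reason, if $\ell_i>1$ then the one-dimensional representations form a single orbit. In this case the character group of $\Gamma_i$ is cyclic of order $\ell_i$, generated by $\alpha_i\beta_i$.

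If $\ell_i=1$, then $\beta_i=\alpha_i^{-1}$. If $\ell_i>1$, then the orders of $\alpha_i$ and $\beta_i$ divide $\ell_i$. So \eqref{ord-eq} and coprimality imply that $\ord\alpha_i=\ord\beta_i$ for every $i$. In both cases $\alpha_i$ and $\beta_i$ generate the same group, whence $\ker\alpha_i=\ker\beta_i$.

These kernels, together with the stabilizers of the smooth points, form a subgroup $H$ of the inertia which is finite and \'etale over $X$. Every sheaf splits canonically into its $H$-invariant part and a complement with no invariants. If $H$ were nontrivial, this would decompose $D^b(X)$ as a product of two nonzero categories, contrary to (F1). So $H$ is trivial.

Thus $X$ is the necklace of Section \ref{constr-sec} with nodes $(\Z/r_i;k_i,1)$, where $k_i$ is prime to $r_i$. If $\ell_i=1$, the node is balanced. If $\ell_i>1$, then $r_i=\ell_i$ is one of the $h_j$, and $k_i+1$ is prime to $r_i$. By Proposition \ref{Arf-prop} and \eqref{one-eq}, we have $\Arf(\eta_X)=1$.

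It remains to compare $\eta_X$ with $\eta$. By Proposition \ref{HMS-prop}, we have an equivalence $\WW(\Sigma_X,\eta_X)\simeq\WW(\Sigma,\eta)$. By Theorem B and \eqref{h-eq}, the two surfaces have the same numbers $h_j$, and hence the same genus $g$. By Proposition \ref{Arf-prop}, we can choose $2g$ simple closed curves of winding number zero on $\Sigma_X$ whose intersection matrix is invertible modulo $2$.

These curves define spherical objects. By Lemma \ref{large-lem}(iii) and (F5), their images are simple closed curves of winding number zero on $\Sigma$, with the same intersection matrix modulo $2$. Each of the two collections is then a basis of the first $\Ft$-homology of the corresponding closed surface. Both quadratic forms equal $1$ on all the basis vectors. Hence the forms are isomorphic, and $\Arf(\eta)=\Arf(\eta_X)=1$. \qed

\subsection{Examples}

\begin{example}
Let $g=2$ and $b=1$, so that $h_1=3$. The line field with $\Arf=1$ is mirror to the irreducible curve with one node $(\Z/3;1,1)$. The orientable line field with $\Arf=0$ has no separated Deligne--Mumford mirror. For $g=3$ and $b=1$ both orientable line fields have mirrors. The node $(\Z/5;1,1)$ gives $\Arf=0$, and the node $(\Z/5;2,1)$ gives $\Arf=1$.
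\end{example}

\begin{example}\label{gerbe-ex}
Let $g=3$ and $(h_1,h_2)=(2,4)$, with $\eta$ orientable. The necklace with nodes $(\Z/2;1,0)$ and $(\Z/4;2,1)$ is a mirror. No mirror has trivial generic stabilizers. Indeed, at a node $(\Z/r;k,1)$ with $r$ even and $k$ odd, the number $\gcd(k+1,r)$ of orbits is even. So on such a curve every even value of $h$ occurs an even number of times.

Generic stabilizers can also be forced by the Arf invariant alone. Let $g=6$ and $(h_1,h_2)=(3,9)$. By Proposition \ref{Arf-prop} and \eqref{one-eq}, curves with trivial generic stabilizers give only $\Arf=1$. The value $\Arf=0$ is realized by a curve with two components, one of which has generic stabilizer $\mu_3$.
\end{example}

\end{document}
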